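\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\one{{\mathbf 1}}

\title{A short proof of the rank-sufficiency theorem for composition operators on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Abstract}

We give a short proof of Kosi\'nski's rank-sufficiency theorem for composition operators with $\mathcal C^1$ symbols on the polydisc. The Hardy space and all the weighted Bergman spaces are handled by one inequality between integral means. It follows from the Schwarz--Pick lemma, a change of variables on the torus and the one-dimensional Hardy--Littlewood maximal theorem. No Carleson measures are used. We also give short proofs of the resulting characterizations of boundedness over the bidisc and the tridisc.

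\section{Introduction and statement of the result}

A holomorphic self-map $\Phi$ of the polydisc $\DD^n$ induces the composition operator $C_\Phi f=f\circ\Phi$. For $n=1$, Littlewood's subordination principle shows that $C_\Phi$ is always bounded on the Hardy and weighted Bergman spaces. For $n=2$ this already fails for $\Phi(z)=(z_1,z_1)$, so conditions on the symbol are needed.

Fix $0<p<\infty$. Let $\sigma$ be the normalized Lebesgue measure on $\TT^n$ and $A$ the normalized area measure on $\DD$. For $\beta>-1$, let $V_\beta$ be the product of $n$ copies of $(\beta+1)(1-|z|^2)^\beta dA(z)$. For $f\in\mathcal O(\DD^n)$ and a multi-radius $r\in(0,1)^n$ put
$$M(f,r)=\int_{\TT^n}|f(r\xi)|^p\,d\sigma(\xi),\qquad r\xi=(r_1\xi_1,\ldots,r_n\xi_n).$$
The Hardy space $H^p(\DD^n)$ and the Bergman space $A^p_\beta(\DD^n)$ are defined by the finiteness of
$$\|f\|_{H^p}^p=\sup_r M(f,r),\qquad \|f\|_{A^p_\beta}^p=\int_{\DD^n}|f|^p\,dV_\beta,$$
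and $A^p=A^p_0$. Our symbols come from the class $\mathcal S_n=\mathcal O(\DD^n,\DD^n)\cap\mathcal C^1(\overline\DD^n)$.

Koo, Stessin and Zhu \cite{KSZ} found a necessary condition for boundedness: the Jacobian of a smooth symbol cannot vanish at a point of $\TT^n$ that is sent to $\TT^n$. Bayart \cite{Bay} settled the case of affine symbols, gave a general sufficient condition for $A^2(\DD^n)$, and deduced a characterization for $A^2(\DD^2)$. Kosi\'nski \cite{Kos} then proved the rank-sufficiency theorem for every $A^2_\beta(\DD^n)$ and for $H^2(\DD^n)$. He obtained characterizations for all these spaces over the bidisc, and for $A^2(\DD^3)$.

Kosi\'nski's proof estimates the volumes of preimages of Carleson boxes. It covers the topological boundary stratum by stratum and uses different arguments for $\beta<0$ and $\beta\geq0$. It reaches $H^2$ by letting $\beta\to-1$, with the help of a uniform Carleson embedding theorem from \cite{Bay}. The later works of Bayart \cite{Bay3}, Bayart and Dorval \cite{BD} and Dorval \cite{Dor} also rest on Carleson boxes. In particular, \cite{BD} shows that boundedness persists when $\beta$ increases, and \cite{Dor} gives a first order criterion for $\mathcal C^1$ symbols when $\beta\geq n-3$.

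\bigskip

We give new proofs of the three theorems of \cite{Kos}, for all $p$ and for all symbols of class $\mathcal C^1$:
\begin{itemize}
\item the rank-sufficiency theorem (Theorem~\ref{th:rank}), which is the main result;
\item the characterization over the bidisc (Theorem~\ref{th:bi});
\item the characterization for the unweighted Bergman space over the tridisc (Theorem~\ref{th:tri}).
\end{itemize}
The volume bounds for sublevel sets and the counterexamples in \cite{Kos} are not needed here, and we do not revisit them.

The idea is to treat the moduli and the arguments of the components of $\Phi$ separately. Suppose that $\zeta$ and $\Phi(\zeta)$ lie in $\TT^n$ and that $d_\zeta\Phi$ is invertible. Near $\zeta$, the arguments of $\Phi_j(r\xi)$ are coordinates for $\xi$, uniformly in $r$. The moduli are bounded by the Schwarz--Pick lemma, and a maximal function absorbs their dependence on $\xi$. This bounds the integral means of $f\circ\Phi$ by those of $f$. A supremum over $r$ then gives the Hardy case, and an integral over $r$ gives the Bergman case.

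\bigskip

Some ingredients are borrowed. Applying the Schwarz--Pick lemma along a non-zero term of the Jacobian determinant is a device from the case $\beta\geq0$ in \cite{Kos}. Lemma~\ref{lem:bd} and the constancy of derivatives along boundary discs, which we use for the tridisc, are Julia--Carath\'eodory type facts found in \cite{Bay,Kos,BD}. Radial and angular variables are also separated in \cite{BD}, at the level of Carleson boxes. Proving embeddings by maximal functions and testing on normalized kernels are classical techniques. What we have not found in the literature is the inequality of Proposition~\ref{prop:main} and the proof based on it. For general background see \cite{Sha}.

We write $X\preceq Y$ if $X\leq CY$ with $C$ independent of the function $f$ and of the running variables, and $X\simeq Y$ if also $Y\preceq X$. Further, $\partial_k=\partial/\partial z_k$, $\one=(1,\ldots,1)$, and $\Phi_I=(\Phi_j)_{j\in I}$ for $I\subset\{1,\ldots,n\}$.

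\section{Preliminary and main results}

\subsection{Integral means and the maximal function}\label{sec:prelim}

By subharmonicity, $M(f,r)$ is non-decreasing in each $r_j$. Hence, for every fixed $t\in(0,1)$,
\begin{equation}\label{eq:norms}
\|f\|_{H^p}^p=\sup_{r\in(t,1)^n}M(f,r),\qquad
\|f\|_{A^p_\beta}^p\simeq\int_{(t,1)^n}M(f,r)\prod_{j}(1-r_j)^\beta\,dr.
\end{equation}
So only a neighbourhood of $\TT^n$ matters. More precisely, $C_\Phi$ is bounded on $A^p_\beta(\DD^n)$ as soon as every $\zeta\in\TT^n$ has a neighbourhood $U\subset\CC^n$ with
\begin{equation}\label{eq:local}
\int_{U\cap\DD^n}|f\circ\Phi|^p\,dV_\beta\preceq\|f\|^p_{A^p_\beta}.
\end{equation}
Indeed, finitely many such $U$ cover $\{z:\ t<|z_j|<1 \text{ for all } j\}$ for some $t<1$, and we apply \eqref{eq:norms} to $f\circ\Phi$.

Fix $s\in(0,1)$. For $\eta\in\TT$ let $\Gamma(\eta)$ be the convex hull of $\{\eta\}\cup s\overline\DD$. The Hardy--Littlewood maximal theorem (\cite{HL}; see also \cite[Chapter~11]{Rud}) states that
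\begin{equation}\label{eq:HL}
\int_\TT\max_{\Gamma(\eta)}u^2\,d\sigma(\eta)\leq C_s\int_\TT u^2\,d\sigma
\end{equation}
if $u$ is the Poisson integral of a continuous non-negative function. By harmonic majorization, \eqref{eq:HL} holds for every $u\geq0$ that is continuous on $\overline\DD$ and subharmonic in $\DD$. We need its standard iterate. For $\rho\in(0,1)^n$ and $\eta\in\TT^n$ set
$$N_\rho f(\eta)=\max\{|f(w)|:\ w_j\in\rho_j\Gamma(\eta_j),\ j=1,\ldots,n\}.$$

\begin{lemma}\label{lem:max}
If $f\in\mathcal O(\DD^n)$ and $\rho\in(0,1)^n$, then $\int_{\TT^n}(N_\rho f)^p\,d\sigma\leq C_s^nM(f,\rho)$.
\end{lemma}

\begin{proof}
For fixed $\eta_2,\ldots,\eta_n$, the function
$$u(w_1)=\max\{|f(\rho w)|^{p/2}:\ w_j\in\Gamma(\eta_j),\ j\geq2\}$$
is continuous on $\overline\DD$ and subharmonic in $\DD$. By \eqref{eq:HL}, we may replace the maximum over $w_1\in\Gamma(\eta_1)$ by the value at $w_1=\eta_1$, at the cost of a factor $C_s$ in the integral. Repeat this for $w_2,\ldots,w_n$.
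\end{proof}

For $g\in\mathcal O(\DD^n,\DD)$, the Schwarz--Pick lemma in the variable $z_k$ gives
\begin{equation}\label{eq:SP}
(1-|z_k|)\,|\partial_kg(z)|\leq 1-|g(z)|^2\leq2(1-|g(z)|),\qquad z\in\DD^n.
\end{equation}
We also record the behaviour of $g$ at a boundary point. The proof of the main theorem uses only part (a).

\begin{lemma}\label{lem:bd}
Let $g\in\mathcal O(\DD^n,\DD)\cap\mathcal C^1(\overline\DD^n)$ and $g(\one)=1$. Then:
\begin{itemize}
\item[(a)] all the numbers $\partial_kg(\one)$ are real;
\item[(b)] at least one of them is non-zero;
\item[(c)] if $\partial_ng(\one)=0$, then $g(1,\ldots,1,\cdot)\equiv1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\theta\mapsto\re g(e^{i\theta_1},\ldots,e^{i\theta_n})$ has a maximum at $0$, where its partial derivatives are $-\im\partial_kg(\one)$. This is (a).

By Hopf's lemma, a non-constant $h\in\mathcal O(\DD,\overline\DD)\cap\mathcal C^1(\overline\DD)$ with $h(1)=1$ has $h'(1)\neq0$. For (b) take $h(\lambda)=g(\lambda\one)$. For (c) take $h=g(1,\ldots,1,\cdot)$, which is holomorphic as the uniform limit of $g(t,\ldots,t,\cdot)$ when $t\to1^-$.
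\end{proof}

\subsection{The rank-sufficiency theorem and its consequences}

\begin{theorem}\label{th:rank}
Let $\Phi\in\mathcal S_n$. Assume that $\rank d_\zeta\Phi_I=|I|$ whenever $I\subset\{1,\ldots,n\}$, $\zeta\in\TT^n$ and $\Phi_I(\zeta)\in\TT^{|I|}$. Then $C_\Phi$ is bounded on $H^p(\DD^n)$ and on $A^p_\beta(\DD^n)$ for every $\beta>-1$.
\end{theorem}

The theorem follows from a local subordination inequality.

\begin{proposition}\label{prop:main}
Let $\Phi\in\mathcal S_n$, $\zeta\in\TT^n$ and $I=\{j:\ |\Phi_j(\zeta)|=1\}$. Assume that $\rank d_\zeta\Phi_I=|I|$, which is no restriction if $I$ is empty. Then there are a neighbourhood $W$ of $\zeta$ in $\TT^n$, a permutation $\tau$ of $\{1,\ldots,n\}$ and $c,t\in(0,1)$ such that
\begin{equation}\label{eq:main}
\int_W|f(\Phi(r\xi))|^p\,d\sigma(\xi)\preceq M(f,\rho),\qquad\text{where }\ 1-\rho_j=c\,(1-r_{\tau(j)}),
\end{equation}
for all $f\in\mathcal O(\DD^n)$ and $r\in(t,1)^n$. Moreover, \eqref{eq:local} holds at $\zeta$ for every $\beta>-1$.
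\end{proposition}

Both statements are proved in Section~\ref{sec:proof}, which relies only on Section~\ref{sec:prelim}. We first derive the results in dimensions two and three.

For the necessity parts we test $C_\Phi$ on the functions
$$k_a(w)=\prod_{j=1}^n\left(\frac{1-a^2}{(1-aw_j)^2}\right)^{(\beta+2)/p},\qquad 0<a<1.$$
A M\"obius substitution shows that $k_a$ has norm one in $A^p_\beta(\DD^n)$. The same is true in $H^p(\DD^n)$ if we take $\beta=-1$. The next lemma is a form of the necessary condition of \cite{KSZ}.

\begin{lemma}\label{lem:nec}
Let $\psi\in\mathcal S_n$, $\psi(\one)=\one$ and $\det d_\one\psi=0$. Then $\|k_a\circ\psi\|\to\infty$ as $a\to1$, in each of the above spaces.
\end{lemma}

\begin{proof}
The matrix $L=d_\one\psi$ is real by Lemma~\ref{lem:bd}(a), so $Lv=0$ for some non-zero $v\in\RR^n$. Write $a=1-\delta$ and substitute $z=\one-\delta u$, where $u$ lies in $\Pi=\{u\in\CC^n:\ \re u_j>0\text{ for all }j\}$. For fixed $u$ and $\delta\to0$, the point $z$ eventually lies in $\DD^n$, and
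$$\frac{1-a\psi_j(z)}\delta\to1+(Lu)_j,\qquad\frac{1-|z_j|^2}\delta\to2\re u_j,\qquad\frac{1-a^2}\delta\to2.$$
The powers of $\delta$ cancel, so Fatou's lemma gives
$$\liminf_{a\to1}\|k_a\circ\psi\|^p_{A^p_\beta}\succeq\int_\Pi\prod_j\frac{(\re u_j)^\beta}{|1+(Lu)_j|^{2\beta+4}}\,d\lambda(u),$$
where $\lambda$ is Lebesgue measure. The integrand is positive and constant along the lines $u+i\RR v\subset\Pi$. Hence the integral is infinite.

For $H^p$ the norm of $k_a\circ\psi$ is an integral over $\TT^n$, and we substitute $z_j=e^{i\delta x_j}$. The same argument leads to $\int_{\RR^n}\prod_j(1+(Lx)_j^2)^{-1}dx$, which is infinite because the integrand is constant along the lines $x+\RR v$.
\end{proof}

Rotations and permutations of the variables preserve all our norms. We therefore apply them freely to the variables and to the components of a symbol.

\begin{theorem}\label{th:bi}
Let $\phi\in\mathcal S_2$, and let $X$ be $H^p(\DD^2)$ or $A^p_\beta(\DD^2)$ with $\beta>-1$. Then $C_\phi$ is bounded on $X$ if and only if $\det d_\zeta\phi\neq0$ at every $\zeta\in\TT^2\cap\phi^{-1}(\TT^2)$.
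\end{theorem}

\begin{proof}
Lemma~\ref{lem:nec} gives necessity. By Lemma~\ref{lem:bd}(b), the rank condition always holds when $|I|=1$, so Theorem~\ref{th:rank} gives sufficiency.
\end{proof}

\begin{theorem}\label{th:tri}
Let $\phi\in\mathcal S_3$. Then $C_\phi$ is bounded on $A^p(\DD^3)$ if and only if the following hold at every $\zeta\in\TT^3$.
\begin{enumerate}
\item If $\phi(\zeta)\in\TT^3$, then $\det d_\zeta\phi\neq0$.
\item If $|I|=2$ and $\phi_I(\zeta)\in\TT^2$, then either $\rank d_\zeta\phi_I=2$ or all six entries of $d_\zeta\phi_I$ are non-zero.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Condition 1 follows from Lemma~\ref{lem:nec}. Suppose that condition 2 fails. We may assume that $\zeta=\one$, $I=\{1,2\}$ and $\phi_I(\one)=(1,1)$. The two rows of $d_\one\phi_I$ are non-zero and proportional, so a whole column vanishes, say the third. By Lemma~\ref{lem:bd}(c), each map $\psi_x=\phi_I(\cdot,\cdot,x)\in\mathcal S_2$, $x\in\DD$, fixes $(1,1)$.

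The matrix $(\partial_k\phi_j(1,1,x))_{j,k\leq2}$ is holomorphic in $x\in\DD$, as a uniform limit of holomorphic functions. It is real by Lemma~\ref{lem:bd}(a), and hence constant. Letting $x\to1$, we see that it is singular. Now regard the two-variable function $k_a$ as a unit vector of $A^p(\DD^3)$. Lemma~\ref{lem:nec} and Fatou's lemma give
$$\|k_a\circ\phi\|^p_{A^p(\DD^3)}=\int_\DD\|k_a\circ\psi_x\|^p_{A^p(\DD^2)}\,dA(x)\to\infty .$$

\emph{Sufficiency.} We check \eqref{eq:local} at each $\zeta\in\TT^3$. Put $I=\{j:\ |\phi_j(\zeta)|=1\}$. If $\rank d_\zeta\phi_I=|I|$, Proposition~\ref{prop:main} applies. Otherwise Lemma~\ref{lem:bd}(b) and condition 1 force $|I|=2$, say $I=\{1,2\}$. By condition 2, all entries of $d_\zeta\phi_I$ are then non-zero. Take a ball $U$ centred at $\zeta$ so small that, on $U\cap\DD^3$, we have $1-|\phi_3|\succeq1$ and
\begin{equation}\label{eq:close}
|\partial_k\phi_j(z)-\partial_k\phi_j(\zeta)|\leq\tfrac12|\partial_k\phi_j(\zeta)|,\qquad j=1,2,\quad k=1,2,3.
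\end{equation}

By symmetry it suffices to integrate over $E=\{z\in U\cap\DD^3:\ |\phi_2(z)|\leq|\phi_1(z)|\}$. Put $G(w)=\int_{\DD^2}|f(w,x,y)|^p\,dA(x)\,dA(y)$. The sub-mean value property in the last two variables gives, on $E$,
$$|f\circ\phi|^p\leq\frac{G(\phi_1)}{(1-|\phi_2|)^2(1-|\phi_3|)^2}\preceq\frac{G(\phi_1)}{(1-|\phi_1|)^2}.$$
By \eqref{eq:close} and convexity, the map $z\mapsto(w,z_2,z_3)=(\phi_1(z),z_2,z_3)$ is injective on $U\cap\DD^3$, and its Jacobian is bounded away from zero. By \eqref{eq:SP}, on its image $z_2$ and $z_3$ lie in an annulus $1-|z_k|\preceq1-|w|$, whose area is $\preceq1-|w|$. Therefore
$$\int_E|f\circ\phi|^p\,dV_0\preceq\int_\DD\frac{G(w)}{(1-|w|)^2}\,(1-|w|)^2\,dA(w)=\|f\|^p_{A^p}.\qedhere$$
\end{proof}

\subsection{Proof of the rank-sufficiency theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $\zeta=\one$ and $\Phi_j(\one)=1$ for $j\in I$. The rows of $d_\one\Phi_I$ can be completed to a basis of $\CC^n$ by standard basis vectors. So, replacing each $\Phi_j$ with $j\notin I$ by a suitable coordinate function, we obtain $\Psi\in\mathcal S_n$ such that
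$$\Psi_I=\Phi_I,\qquad\Psi(\one)=\one,\qquad L=d_\one\Psi\ \text{ is invertible}.$$
The matrix $L$ is real by Lemma~\ref{lem:bd}(a).

Below, $z=re^{i\theta}$ with $r\in(t,1)^n$ and $\theta$ in a ball $B\subset\RR^n$ centred at $0$. We take $1-t$ and $B$ small enough for the finitely many requirements that follow, and we set $W=\{e^{i\theta}:\ \theta\in B\}$. Since $\Psi(z)$ is close to $\one$, we can define a smooth map $\Theta_r:B\to(-\pi,\pi)^n$ by
$$\Theta_r(\theta)=(\Arg\Psi_1(z),\ldots,\Arg\Psi_n(z)).$$

\emph{Moduli.} Some term in the expansion of $\det L$ is non-zero. Hence there are a permutation $\tau$ and $c\in(0,1)$ such that $|\partial_{\tau(j)}\Psi_j(z)|\geq2c$ for all $j$. By \eqref{eq:SP},
$$|\Psi_j(z)|\leq1-c\,(1-r_{\tau(j)})=\rho_j.$$
In the definition of $\Gamma$, choose $s$ with $|\Phi_j(\one)|<s<1$ for all $j\notin I$. We may then assume that $|\Phi_j(z)|\leq st\leq s\rho_j$ for these $j$. Put $\eta=e^{i\Theta_r(\theta)}$. The point $\Phi_j(z)$ lies on the segment $[0,\rho_j\eta_j]$ if $j\in I$, and in the disc $s\rho_j\overline\DD$ if $j\notin I$. In both cases it belongs to $\rho_j\Gamma(\eta_j)$. Thus
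\begin{equation}\label{eq:point}
|f(\Phi(re^{i\theta}))|\leq N_\rho f\bigl(e^{i\Theta_r(\theta)}\bigr).
\end{equation}

\emph{Arguments.} The $(j,k)$ entry of $d_\theta\Theta_r$ is
$$\re\frac{z_k\,\partial_k\Psi_j(z)}{\Psi_j(z)},$$
which tends to $\re L_{jk}=L_{jk}$ as $z\to\one$. Let $b=1/(2\|L^{-1}\|)$. We may assume that $\|d_\theta\Theta_r-L\|\leq b$ for all $r$ and $\theta$ under consideration. As $B$ is convex, it follows that
$$|\Theta_r(\theta)-\Theta_r(\theta')|\geq b\,|\theta-\theta'|,\qquad\theta,\theta'\in B.$$
So $\Theta_r$ is injective and $|\det d_\theta\Theta_r|\geq b^n$.

Now \eqref{eq:point}, the substitution $x=\Theta_r(\theta)$ and Lemma~\ref{lem:max} give
$$\int_B|f(\Phi(re^{i\theta}))|^p\,d\theta\leq b^{-n}\int_{(-\pi,\pi)^n}N_\rho f(e^{ix})^p\,dx\preceq M(f,\rho).$$
This is \eqref{eq:main}.

Finally, multiply \eqref{eq:main} by $\prod_j(1-r_j)^\beta$ and integrate over $(t,1)^n$. The substitution $r\mapsto\rho$ maps $(t,1)^n$ into itself, and
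$$\prod_j(1-r_j)^\beta\,dr=c^{-n(\beta+1)}\prod_j(1-\rho_j)^\beta\,d\rho.$$
By \eqref{eq:norms} we obtain \eqref{eq:local} with $U\cap\DD^n=\{r\xi:\ r\in(t,1)^n,\ \xi\in W\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Proposition~\ref{prop:main} applies at every $\zeta\in\TT^n$. Thus \eqref{eq:local} holds at every point of $\TT^n$, and $C_\Phi$ is bounded on $A^p_\beta(\DD^n)$. For the Hardy space, cover $\TT^n$ by finitely many sets $W$ and add the inequalities \eqref{eq:main}. This gives $M(f\circ\Phi,r)\preceq\|f\|^p_{H^p}$ for all $r$ close to $\one$, and \eqref{eq:norms} completes the proof.
\end{proof}

\end{document}
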